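\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\qbin}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\newcommand{\Sk}{\mathcal{S}^k}
\newcommand{\DSk}{\mathcal{DS}^k}
\newcommand{\Ek}{\mathcal{E}^k}

\begin{document}
\title[One recurrence for $k$-strict partitions]
{A one-recurrence approach to the weighted generating functions of $k$-strict partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Zeng extended Boulet's four-parameter identity to $k$-strict partitions by dissecting labelled Ferrers diagrams both horizontally and vertically. We give a short proof of their theorem that needs neither dissection. Deleting the largest part interchanges the two sets of labels, and the resulting first-order recurrence sums at once to an infinite product. The same computation gives a single-sum formula for every $k$ and every bound on the largest part.
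\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Building on work of Andrews~\cite{and04} and Stanley~\cite{st}, Boulet~\cite{bou} studied the following weight of a partition $\pi$. Write $a,b,a,b,\ldots$ along the odd-indexed rows of its diagram and $c,d,c,d,\ldots$ along the even-indexed rows, and let $\omega^2_\pi$ be the product of all the entries. For the set $\mathcal D$ of partitions into distinct parts she proved
\begin{equation}\label{boulet}
\sum_{\pi\in\mathcal D}\omega^2_\pi=\frac{(-a,-abc;Q)_\infty}{(ab;Q)_\infty},\qquad Q=abcd.
\end{equation}
Here and below, for $0\le n\le\infty$,
\[
(\alpha;q)_n=\prod_{0\le i<n}(1-\alpha q^i),\qquad
(\alpha,\beta;q)_n=(\alpha;q)_n(\beta;q)_n .
\]

Identity \eqref{boulet} lies behind the new little G\"ollnitz identities of Savage and Sills~\cite{ss}, their refinement by Berkovich and Uncu~\cite{bu2}, and the companion to Capparelli's identities found in~\cite{bu1}. Fu and Zeng~\cite{fz} unified these results by introducing $k$-strict partitions. Their main theorem, restated below as Theorem~\ref{main}, consists of three product formulas in $2k$ variables, and it contains \eqref{boulet} when $k=2$.

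The proof in \cite{fz}, like Boulet's, rests on two decompositions. One cuts a diagram into vertical blocks, which are sorted into four types and counted separately. The other is a bijection that extracts pairs of equal rows and relabels them. For $k=2$ there are further approaches. Ishikawa and Zeng~\cite{iz} bound the largest part, derive three-term recurrences, and solve them by means of Al-Salam--Chihara polynomials. For a specialized weight, Berkovich and Uncu~\cite[Section~2]{bu2} delete the largest part, which exchanges odd and even indices, and check that a formula stated in advance obeys the resulting recurrence.

The purpose of this note is to prove the whole theorem of Fu and Zeng by deleting the largest part. This operation is the one in \cite[Lemma~2.2]{bu2}, and it also appears in one bounded case of \cite[Theorem~3.10]{fz}. What we add is the following observation. If the exchange of labels is kept in the recurrence as an involution, then one first-order recurrence governs the $k$-strict partitions both with and without repeated parts, and it can be solved without knowing the answer. The way we solve it, by summing over the bound and iterating a $q$-difference equation, is classical; see Andrews~\cite{and68}, and Waldron~\cite{wal} for weights that depend on the row index.

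Section~\ref{sec:main} contains the statement and the complete proof, which uses no outside result. The partition theorems are recovered in Section~\ref{sec:comp}, and bounded versions are read off in Section~\ref{sec:bounded}. Section~\ref{sec:final} compares the proof with earlier ones.

\section{$k$-strict partitions and the main theorem}\label{sec:main}

Fix an integer $k\ge1$. The next two definitions come from \cite{fz}.

\begin{Def}
A partition is \emph{$k$-strict} if, for each $n\ge1$, it has at most one part (counted with multiplicity) strictly between $k(n-1)$ and $kn$. We write $\Sk$ for the set of $k$-strict partitions and $\DSk$ for the subset of those with distinct parts. The set $\Ek$ consists of the partitions into multiples of $k$ in which every multiplicity is even.
\end{Def}

\begin{Def}
Fill each odd-indexed row of the diagram of $\pi$ from the left with the periodic sequence $a_1,\ldots,a_k,a_1,\ldots$, and each even-indexed row with $b_1,\ldots,b_k,b_1,\ldots$. The \emph{weight} $\omega^k_\pi$ is the product of all these labels.
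\end{Def}

We work with formal power series in the commuting variables $a_i,b_i$. Let $f\mapsto\bar f$ be the ring involution that exchanges $a_i$ and $b_i$ for every $i$, and put
\[
x=\sum_{l=1}^{k-1}a_1\cdots a_l,\qquad z=a_1\cdots a_k,\qquad y=z\bar x,\qquad w=z\bar z .
\]
These are the quantities $x_k,z_k,y_k,w_k$ of \cite{fz}. Note that $\bar w=w$.

\begin{theorem}[Fu--Zeng {\cite[Theorem~2.5]{fz}}]\label{main}
For every $k\ge1$,
\begin{align}
\sum_{\pi\in\Ek}\omega^k_\pi&=\frac1{(w;w)_\infty},\label{gfE}\\
\sum_{\pi\in\Sk}\omega^k_\pi&=\frac{(-x,-y;w)_\infty}{(z,w;w)_\infty},\label{gfS}\\
\sum_{\pi\in\DSk}\omega^k_\pi&=\frac{(-x,-y;w)_\infty}{(z;w)_\infty}.\label{gfD}
\end{align}
\end{theorem}

We first solve the recurrence, and then show that the partitions obey it.

\begin{lemma}\label{lem}
Suppose that $f_0=1$ and
\begin{equation}\label{rec}
f_n-z^n\bar f_n=f_{n-1}+xz^{n-1}\bar f_{n-1}\qquad(n\ge1).
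\end{equation}
Then
\begin{equation}\label{sol}
\sum_{n\ge0}f_nt^n=\frac{(-xt,-yt;w)_\infty}{(t,zt;w)_\infty}
\quad\text{and}\quad
\lim_{n\to\infty}f_n=\frac{(-x,-y;w)_\infty}{(z,w;w)_\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F(t)=\sum f_nt^n$ and $\bar F(t)=\sum\bar f_nt^n$. Multiplying \eqref{rec} by $t^n$ and summing gives $(1-t)F(t)=(1+xt)\bar F(zt)$. Applying the bar and then replacing $t$ by $zt$ gives $(1-zt)\bar F(zt)=(1+yt)F(wt)$. Hence
\[
F(t)=\frac{(1+xt)(1+yt)}{(1-t)(1-zt)}\,F(wt).
\]
Since $F(w^mt)\to1$, iteration proves the first formula. Now $f_n$ is the sum of the coefficients of $t^0,\ldots,t^n$ in
\[
(1-t)F(t)=\frac{(-xt,-yt;w)_\infty}{(zt,wt;w)_\infty},
\]
and the coefficient of $t^j$ here has only terms of degree at least $j$ in the labels. So $f_n$ tends to the value of this product at $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $s_n$, $d_n$, $e_n$ be the total weights of the partitions with no part larger than $kn$ in $\Sk$, $\DSk$, $\Ek$, respectively. They equal $1$ at $n=0$ and tend to the three required sums. Let $n\ge1$. A first row of length $kn$ has weight $z^n$, and the possible first rows of length strictly between $k(n-1)$ and $kn$ have total weight $xz^{n-1}$. The rows below the first form a partition $\rho$ and contribute $\overline{\omega^k_\rho}$, because their indices are shifted by one.

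In $\Sk$, a first part strictly between $k(n-1)$ and $kn$ can be followed by exactly the $k$-strict partitions with parts at most $k(n-1)$. A first part $kn$ can be followed by exactly those with parts at most $kn$. Thus
\[
s_n=s_{n-1}+xz^{n-1}\bar s_{n-1}+z^n\bar s_n .
\]
This is \eqref{rec}, so Lemma~\ref{lem} gives \eqref{gfS}.

In $\DSk$, the only change is that a first part $kn$ must be followed by smaller parts. If $c_n$ is the total weight of the members of $\DSk$ with all parts less than $kn$, then
\begin{equation}\label{recD}
c_n=d_{n-1}+xz^{n-1}\bar d_{n-1},\qquad d_n=c_n+z^n\bar c_n .
\end{equation}
The second equation gives $z^n\bar d_n=z^n\bar c_n+w^nc_n$, and therefore
\[
d_n-z^n\bar d_n=(1-w^n)\bigl(d_{n-1}+xz^{n-1}\bar d_{n-1}\bigr).
\]
So $d_n/(w;w)_n$ also satisfies \eqref{rec}, and Lemma~\ref{lem} gives \eqref{gfD}.

In $\Ek$, a first part $kn$ is repeated, and the first two rows together weigh $w^n$. Deleting both gives $e_n=e_{n-1}+w^ne_n$. Hence $e_n=1/(w;w)_n$, which gives \eqref{gfE}.
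\end{proof}

\begin{example}
Take $k=3$, with labels $a,b,c$ and $d,e,f$. The members of $\mathcal{DS}^3$ with parts at most $3$ are $\emptyset$, $(1)$, $(2)$, $(3)$, $(3,1)$ and $(3,2)$. Thus
\[
d_1=1+(a+ab)+abc+(abcd+abcde)=1+x+z+y,
\]
and $d_1/(1-w)$ is indeed the coefficient of $t$ in \eqref{sol}.
\end{example}

\section{Application to the G\"ollnitz and Capparelli companions}\label{sec:comp}

For completeness we recall how the partition theorems of \cite{fz} follow from \eqref{gfD}; the specializations are those of Fu and Zeng. Let $|\pi_o|$ be the sum of the odd-indexed parts of $\pi$, and let $o_l(\pi)$ be the number of those parts that are congruent to $l$ modulo $k$. Define $|\pi_e|$ and $e_l(\pi)$ in the same way for the even-indexed parts.

\begin{corollary}[{\cite[Theorem~2.6]{fz}}]\label{cor:res}
For every $k\ge1$,
\[
\sum_{\pi\in\DSk}p^{|\pi_o|}q^{|\pi_e|}\prod_{l=1}^{k-1}u_l^{o_l(\pi)}v_l^{e_l(\pi)}
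=\frac{\bigl(-\sum_{l=1}^{k-1}u_lp^l,\,-p^k\sum_{l=1}^{k-1}v_lq^l;\,p^kq^k\bigr)_\infty}{(p^k;p^kq^k)_\infty}.
\]
\end{corollary}

\begin{proof}
Set $u_0=u_k=v_0=v_k=1$, and substitute $a_l=pu_l/u_{l-1}$ and $b_l=qv_l/v_{l-1}$ in \eqref{gfD}. By telescoping, a row of length $m\equiv l\pmod k$, with $0\le l<k$, weighs $p^mu_l$ if its index is odd and $q^mv_l$ if it is even.
\end{proof}

\begin{corollary}\label{cor:comp}
Let $1\le\alpha,\beta\le k-1$ and $n,i,j\ge0$. The following two families of partitions of $n$ have the same size:
\begin{enumerate}
\item[(i)] members of $\DSk$ with $i$ odd-indexed parts $\equiv\alpha\pmod k$, with $j$ even-indexed parts $\equiv\beta\pmod k$, and with all other parts divisible by $k$;
\item[(ii)] partitions into distinct parts with $i$ parts $\equiv\alpha\pmod{2k}$, with $j$ parts $\equiv k+\beta\pmod{2k}$, and with all other parts divisible by $k$.
\end{enumerate}
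\end{corollary}

\begin{proof}
In Corollary~\ref{cor:res}, put $p=q$, $u_l=0$ for $l\ne\alpha$, and $v_l=0$ for $l\ne\beta$. By Euler's identity $1/(q^k;q^{2k})_\infty=(-q^k;q^k)_\infty$, the right-hand side becomes
\[
(-u_\alpha q^\alpha,-v_\beta q^{k+\beta};q^{2k})_\infty\,(-q^k;q^k)_\infty .
\]
Compare the coefficients of $u_\alpha^iv_\beta^jq^n$.
\end{proof}

For $k\ge3$, the choices $(\alpha,\beta)=(2,1)$ and $(1,2)$ give \cite[Theorem~2.8]{fz}, whose case $k=3$ contains the Capparelli companion of \cite{bu1}. The case $k=2$ is \cite[Theorem~1.1]{bu2}, which refines the Savage--Sills identities.

\section{Application to bounded generating functions}\label{sec:bounded}

Bounded versions of Theorem~\ref{main} are obtained in \cite{fz} for $k=2$ and $k=3$ by separate counts of blocks, the latter as sums over quadruples. Lemma~\ref{lem} already contains them for all $k$. We need only the $q$-binomial theorem \cite[Theorem~2.1]{andtp},
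\begin{equation}\label{qbt}
\frac{(\alpha t;q)_\infty}{(t;q)_\infty}=\sum_{j\ge0}\frac{(\alpha;q)_j}{(q;q)_j}\,t^j,
\end{equation}
and the notation $\qbin{n}{i}{q}=(q;q)_n/\bigl((q;q)_i(q;q)_{n-i}\bigr)$.

\begin{theorem}\label{bounded}
Let $n\ge0$ and $0\le\mu\le k-1$, and put $\xi=\sum_{l=1}^{\mu}a_1\cdots a_l$. The partitions in $\DSk$ with no part larger than $kn+\mu$ have total weight
\begin{equation}\label{gfb}
\sum_{i=0}^n\qbin{n}{i}{w}(1+\xi w^{n-i})\,(-x;w)_{n-i}\,(-\bar x;w)_i\,z^i .
\end{equation}
For $\Sk$, the corresponding total is \eqref{gfb} divided by $(w;w)_n$.
\end{theorem}

\begin{proof}
Both $s_n$ and $d_n/(w;w)_n$ equal the coefficient of $t^n$ in \eqref{sol}. Expanding $(-xt;w)_\infty/(t;w)_\infty$ and $(-\bar xzt;w)_\infty/(zt;w)_\infty$ by \eqref{qbt}, we get
\[
d_n=(w;w)_n\,s_n=\sum_{i=0}^n\qbin{n}{i}{w}(-x;w)_{n-i}(-\bar x;w)_i\,z^i .
\]
Apply the bar, multiply by $z^n$, and replace $i$ by $n-i$. This shows that $z^n\bar d_n$ is the same sum with the extra factor $w^{n-i}$ in its $i$th term. Finally, deleting a first part that exceeds $kn$ shows that the two required totals are $d_n+\xi z^n\bar d_n$ and $s_n+\xi z^n\bar s_n$.
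\end{proof}

When $k=2$ we have $x=a$, $\bar x=c$, $z=ab$, $w=Q$ and $\xi=\mu a$. Then \eqref{gfb} becomes
\[
\sum_{i=0}^n\qbin{n}{i}{Q}(-a;Q)_{n-i+\mu}(-c;Q)_i(ab)^i,
\]
the finite form of \eqref{boulet} due to Ishikawa and Zeng~\cite{iz}. When $k=3$, Theorem~\ref{bounded} expresses each generating function of \cite[Theorem~3.10]{fz} as a single sum.

\section{Final remarks}\label{sec:final}

In \cite{fz}, identity \eqref{gfD} is the quotient of \eqref{gfS} by \eqref{gfE}. It therefore depends on the block classification, on the bijection that extracts pairs of rows, and on a further bijection for $\Ek$. None of these constructions occurs in Section~\ref{sec:main}, and \eqref{gfD} is obtained there without using the other two identities. The relation $d_n=(w;w)_ns_n$, which is what the extraction of pairs explains combinatorially, comes out as a by-product.

By \eqref{recD}, $d_n$ is a polynomial in $x,\bar x,z,\bar z$ that does not depend on $k$. So one could also deduce \eqref{gfD} for $k\ge2$ from \eqref{boulet} by putting $(a,b,c,d)=(x,z/x,\bar x,\bar z/\bar x)$, in the spirit of \cite[Remark~2.9]{fz}. That route assumes Boulet's theorem, which is as hard as the general case, whereas Section~\ref{sec:main} proves it along the way.

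Our proof is not bijective. For $k=2$, Mogielnicki, Ono, Voss and Zhang~\cite{movz} have recently given a bijection for Corollary~\ref{cor:comp}. It is a composition of four maps, one of which is the insertion algorithm of Chen, Gao, Ji and Li~\cite{cgjl}. It would be interesting to know whether \eqref{rec} leads to a more direct one.

\end{document}
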